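# The Baire property in $L(V_{\lambda+1})$, and projective regularity from I1

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Woodin's axiom I0 implies that every subset of $\prod_m\lambda_m$ in $L(V_{\lambda+1})$ has the $\vec U$-Baire property, for every sequence $\vec U$ of measures on cardinals $\lambda_m$ cofinal in $\lambda$. In fact these sets are completely Ramsey, and relations can be continuously uniformized on sets of measure one. The Baire property was previously derived from I0 only for projective sets. For those sets we reduce the hypothesis to I1, level by level, for both the Baire property and the perfect set property. The proofs adapt Lücke and Müller's trees of iterations.

## 1. Introduction

We work in ZFC. Let $\lambda$ be a limit ordinal and $j:V_\lambda\to V_\lambda$ a nontrivial elementary embedding. Its critical sequence $\kappa_0=\operatorname{crit}j$, $\kappa_{i+1}=j(\kappa_i)$ consists of inaccessible cardinals and, by Kunen's theorem, is cofinal in $\lambda$. We extend $j$ to $V_{\lambda+1}$ by $j(x)=\bigcup_{\alpha<\lambda}j(x\cap V_\alpha)$.

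$\Sigma^1_m$ formulas are interpreted over $V_\lambda$, with second-order variables ranging over $V_{\lambda+1}$. Boldface classes allow parameters in $V_{\lambda+1}$, and their members are the *projective* sets. We call $j$ *$\Sigma^1_m$-elementary* if it preserves $\Sigma^1_m$ formulas in both directions.

The axiom I2 asserts that some $j$ is $\Sigma^1_1$-elementary, and I1 that some $j$ is $\Sigma^1_m$-elementary for all $m$. The axiom I0 asserts that some $j$ extends to an elementary embedding of $L(V_{\lambda+1})$ into itself.

### The regularity properties

Give $V_{\lambda+1}$ the topology with basic open sets $\{x:x\cap V_\alpha=u\}$, where $\alpha<\lambda$. A set has the *perfect set property* if it has size at most $\lambda$ or contains a homeomorphic copy of ${}^\omega\lambda$.

A *measure sequence* $\vec U$ consists of nonprincipal $\lambda_m$-complete ultrafilters $U_m$ on measurable cardinals $\lambda_0<\lambda_1<\cdots$ with supremum $\lambda$. Put $C=\prod_m\lambda_m$. For a *stem* $s\in\prod_{m<r}\lambda_m$ and sets $B_m\in U_m$, define the *box*
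$$[s,\vec B]=\{y\in C: s\subseteq y\text{ and }y(m)\in B_m\text{ for all }m\ge r\}.$$

A subset of $C$ has the *$\vec U$-Baire property* if, in the topology generated by the boxes, it differs from an open set by a union of $\lambda$ nowhere dense sets. This notion is due to Dimonte, Motto Ros and Shi; see [3, 5].

We prove a stronger property. Continuity on $C$ will always refer to the product of the discrete topologies.

**Definition.** A relation $R\subseteq C\times V_{\lambda+1}$ is *$\vec U$-regular* if every stem $s$ has a box $[s,\vec B]$ such that either

- $[s,\vec B]\cap\operatorname{dom}R=\emptyset$, or
- there is a continuous $f:[s,\vec B]\to V_{\lambda+1}$ with $R(y,f(y))$ for all $y\in[s,\vec B]$.

If $R$ is $\vec U$-regular, then $A=\operatorname{dom}R$ is *completely Ramsey*: every box has a sub-box with the same stem that is contained in $A$ or disjoint from $A$. Hence $A$ minus its interior is nowhere dense in the topology generated by the boxes, and $A$ has the $\vec U$-Baire property.

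### Previous results

- In ZFC, continuous images of ${}^\omega\lambda$ in $V_{\lambda+1}$ have the perfect set property (Dimonte–Motto Ros [4]). We use this result in Section 5.
- At a limit $\lambda$ of measurable cardinals, subsets of $\mathcal P(\lambda)$ that are $\Sigma_1$-definable with parameters in $\mathrm H(\lambda)\cup\{\lambda\}$ satisfy a perfect set theorem (Lücke–Müller [8]).
- Under I2, sets that are $\Sigma_1$-definable with parameters in $V_\lambda\cup\{V_\lambda,\vec\kappa\}$ have the perfect set and Baire properties. But I2 implies neither property for all $\mathbf\Sigma^1_2$ sets (Dimonte–Iannella–Lücke [3]). Schlutzenberg [9] treats ordinal parameters.
- Under I0, all subsets of $V_{\lambda+1}$ in $L(V_{\lambda+1})$ have the perfect set property (Cramer [1], following Woodin [12] and Shi [10]).
- Under I0, the **projective** sets have the $\vec U$-Baire property ([3]; see also [11]).
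- In a forcing extension built from supercompact-type cardinals, all sets in $L(V_{\lambda+1})$ have both properties, for a particular $\vec U$ (Dimonte–Poveda–Thei [5]).

Dimonte [2, Question 7.12] asked whether the theory of I0 has an analogue in $L(V_{\lambda+1})$ of the Baire property or of Lebesgue measurability. The introduction of [3] asks which restrictions of Cramer's theorem follow from weaker large cardinal axioms.

### New results

**Theorem A.** *Assume I0 at $\lambda$, and let $\vec U$ be any measure sequence. Every relation $R\subseteq C\times V_{\lambda+1}$ in $L(V_{\lambda+1})$ is $\vec U$-regular. In particular, every subset of $C$ in $L(V_{\lambda+1})$ is completely Ramsey and has the $\vec U$-Baire property.*

This answers Dimonte's question for the Baire property. Taking the empty stem, it also shows that every such set is measurable for the completed two-valued product measure $\bigotimes_mU_m$.

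**Theorem B.** *Let $n\ge1$, and suppose there is a nontrivial $\Sigma^1_{2n+1}$-elementary $j:V_\lambda\to V_\lambda$.*

1. *Every $\mathbf\Sigma^1_{2n+1}$ relation $R\subseteq C\times V_{\lambda+1}$ is $\vec U$-regular, for every measure sequence $\vec U$.*
2. *Every $\mathbf\Sigma^1_{2n+1}$ subset of $V_{\lambda+1}$ has the perfect set property.*
3. *So does every subset of $V_{\lambda+1}$ that is $\Sigma^1_{2n+2}$ with parameters in $V_\lambda$.*

*In particular, I1 implies the perfect set and $\vec U$-Baire properties for all projective sets.*

By a theorem of Martin, reproved below, $\Sigma^1_1$-elementary embeddings are $\Sigma^1_2$-elementary. So Theorem B and the counterexamples of [3] give an exact threshold: $m=3$ is the least $m$ for which a $\Sigma^1_m$-elementary embedding provably gives these properties to all $\mathbf\Sigma^1_2$ sets. We do not prove optimality at higher levels.

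### Method and credit

Lücke and Müller use a counting argument to find one point that is moved by embeddings with arbitrarily large critical points. They arrange these embeddings in a tree whose branches fix the parameters of a definition, and apply absoluteness along each branch.

An arbitrary parameter in $V_{\lambda+1}$ cannot be fixed. But it suffices that *all branches send the parameter to the same place*, and we arrange this by replacing ultrapowers with square roots of embeddings. For perfect sets, the branches send one point to many points. For the Baire property, they send all points of a box to one point.

Square roots and infinite compositions come from Martin and Laver [6, 7], and Lemmas 1–4 are versions of their arguments. Lemma 5 is a version of Cramer's inverse limit reflection [1], with critical points tending to $\lambda$. As I recall it, the use of a generic chain of roots is also his, and his perfect set theorem uses inverse limits too. All five lemmas are proved here.

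Dimonte and Lücke announced work in progress on descriptive consequences of rank-into-rank axioms (Bristol, February 2024). I have not been able to compare it with Theorem B.

## 2. Roots and infinite compositions

Let $\mathcal E$ be the set of elementary maps $V_\lambda\to V_\lambda$, each extended to $V_{\lambda+1}$. We include the identity, with critical point $\lambda$. Write $\operatorname{ran}k=k[V_{\lambda+1}]$.

We code a family $\langle x_v:v\in I\rangle$ of subsets of $V_\lambda$, where $I\subseteq V_\lambda$, by $\{(v,u):u\in x_v\}$. If the code of a finite or $\omega$-sequence is in $\operatorname{ran}k$, then so is each term.

We use the following standard facts about $k,l\in\mathcal E$ and $x,y\in V_{\lambda+1}$; see [2, 6].

- **(F1)** The map $k:(V_\lambda,\in,x)\to(V_\lambda,\in,k(x))$ is elementary.
- **(F2)** We have $k(l)\in\mathcal E$, $\operatorname{crit}k(l)=k(\operatorname{crit}l)$ and $k(l(x))=k(l)(k(x))$.
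- **(F3)** If $x$ and $y$ agree on $V_\beta$, then so do $k(x)$ and $k(y)$. If $\beta<\operatorname{crit}k$, then $x$ and $k(x)$ agree on $V_\beta$.

The statements $y=k(x)$ and $y\in\operatorname{ran}k$ are first-order over $V_\lambda$ in the displayed predicates. We also need a simple count.

- **(F4)** If $Y\subseteq V_{\lambda+1}$ and $|Y|>\kappa_m$, then $Y$ has at least $\kappa_m$ distinct traces on some $V_\rho$ with $\rho<\lambda$.

Indeed, otherwise $|Y|\le\kappa_m^{\aleph_0}=\kappa_m$.

Put $j_0=j$ and $j_{i+1}=j(j_i)$. Then $j_i$ has critical sequence $\kappa_i,\kappa_{i+1},\dots$. Induction on $i$, using (F2), gives $j_i(j_m)=j_{m+1}$ for $i\le m$.

Call $l\in\mathcal E$ a *root* of $k$ if $l(l)=k$. In that case
$$b\in\operatorname{ran}l\ \Longrightarrow\ l(b)=k(b),\tag{1}$$
because $k(l(c))=l(l)(l(c))=l(l(c))$.

A sequence $\vec k=\langle k_i:i<\omega\rangle$ in $\mathcal E$ is *convergent* if $\operatorname{crit}k_i\to\lambda$. For $v\in V_\lambda$, let $K_i(v)$ be the eventual value of $k_i\circ\cdots\circ k_m(v)$ as $m\to\infty$. Then
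$$K_i\in\mathcal E,\qquad K_i=k_i\circ K_{i+1},\qquad \operatorname{crit}K_i\ge\min_{m\ge i}\operatorname{crit}k_m .$$
We call $K=K_0$ the *composition* of $\vec k$. We use $L_i,L$ and $J_i,J$ in the same way for $\vec l$ and $\langle j_i:i<\omega\rangle$.

**Lemma 1.** *Let $\vec k$ and $\vec l$ be convergent.*

*(a) If $x_i=k_i(x_{i+1})$ for all $i$, then the $x_i$ converge to some $x\in V_{\lambda+1}$, and $K_i(x)=x_i$ for all $i$.*

*(b) Suppose each $l_i$ either equals $k_i$ or is a root of $k_i$ with $K_{i+1}(a)\in\operatorname{ran}l_i$. Then $L_i(a)=K_i(a)$ for all $i$.*

*Proof.* (a) By (F3), $x_m\cap V_\beta$ is eventually constant for each $\beta<\lambda$. This defines $x$. For large $m$,
$$K_i(x\cap V_\beta)=k_i\circ\cdots\circ k_{m-1}(x_m\cap V_\beta)=x_i\cap V_{K_i(\beta)}.$$
Take the union over $\beta$.

(b) By (1), $l_i(K_{i+1}(a))=K_i(a)$. The sets $K_i(a)$ converge to $a$, so (a) applied to $\vec l$ gives the result. ∎

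For $T\subseteq V_{\lambda+1}$, define decreasing sets $\mathcal R^T_n$ as follows.

- $\mathcal R^T_0$ consists of the $k\in\mathcal E$ such that $x\in T\Leftrightarrow k(x)\in T$ for all $x\in V_{\lambda+1}$.
- $\mathcal R^T_{n+1}$ consists of the $k\in\mathcal R^T_n$ such that, for all $b\in V_{\lambda+1}$ and $\beta<\operatorname{crit}k$, there is a root $l\in\mathcal R^T_n$ of $k$ with $b\in\operatorname{ran}l$ and $\operatorname{crit}l>\beta$.

The identity belongs to all these sets. We omit $T$ when it is empty. The set $\mathcal R_0$ is $\Sigma^1_1$, by quantifying over a truth predicate for $V_\lambda$. Hence $\mathcal R_n$ is $\Pi^1_{2n}$ for $n\ge1$.

**Lemma 2.** *Let $\vec k$ be convergent with $k_i\in\mathcal R^T_{n_i+1}$, and let $a,w\in V_{\lambda+1}$. There is a convergent $\vec l$ with $l_i\in\mathcal R^T_{n_i}$, $L(a)=K(a)$ and $w\in\operatorname{ran}L$.*

*Proof.* Choose $\beta_i<\operatorname{crit}k_i$ with $\beta_i\to\lambda$, and put $w_0=w$. Given $w_i$, choose a root $l_i\in\mathcal R^T_{n_i}$ of $k_i$ with critical point above $\beta_i$ and with $K_{i+1}(a),w_i\in\operatorname{ran}l_i$. Put $w_{i+1}=l_i^{-1}(w_i)$. Now apply both parts of Lemma 1. ∎

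## 3. Absoluteness along branches

**Lemma 3.** *The composition of a convergent sequence in $\mathcal R_n$ is $\Sigma^1_{2n}$-elementary. In particular, so is each member of $\mathcal R_n$.*

*Proof.* We use induction on $n$. The case $n=0$ is (F1).

Let $\vec k$ be a convergent sequence in $\mathcal R_{n+1}$. Suppose $\varphi(K(a),w)$ holds, where $\varphi$ is $\Pi^1_{2n+1}$. By Lemma 2 and the induction hypothesis, there are a $\Sigma^1_{2n}$-elementary $L$ and a point $w'$ with $L(a)=K(a)$ and $L(w')=w$. Such an $L$ preserves $\Pi^1_{2n+1}$ formulas downward, so $\varphi(a,w')$ holds. Thus $K$ preserves $\Sigma^1_{2n+2}$ formulas downward.

By induction $K$ is $\Sigma^1_{2n}$-elementary, so it preserves $\Sigma^1_{2n+1}$ formulas upward. It is therefore $\Sigma^1_{2n+1}$-elementary, and hence also preserves $\Sigma^1_{2n+2}$ formulas upward.

For the last assertion, use the sequence $k,\mathrm{id},\mathrm{id},\dots$. ∎

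**Lemma 4.** *(a) If $j$ is $\Sigma^1_{2n+1}$-elementary, then every $j_i$ lies in $\mathcal R_{n+1}$.*

*(b) If $j$ is an elementary embedding of $(V_{\lambda+1},\in,T)$ into itself, then every $j_i$ lies in every $\mathcal R^T_m$.*

*Proof.* In (a), take $T=\emptyset$. Clearly $j\in\mathcal R^T_0$. Suppose $j\in\mathcal R^T_m$, and let $b\in V_{\lambda+1}$ and $\beta<\kappa_0$. Then $l=j$ witnesses
$$\exists l\in\mathcal R^T_m\ \big(l(l)=j(j)\ \wedge\ j(b)\in\operatorname{ran}l\ \wedge\ \operatorname{crit}l>j(\beta)\big).$$
This statement pulls back along $j$ in case (b). It also pulls back in case (a) when $m\le n$, since it is $\Sigma^1_{2m+1}$. So $j\in\mathcal R^T_{m+1}$.

This proves both claims for $j_0$. They pass from $j_i$ to $j(j_i)$ by elementarity. In (a) we use here that $\mathcal R_{n+1}$ is $\Pi^1_{2n+2}$ and that $j$ is $\Sigma^1_{2n+2}$-elementary by Lemma 3. ∎

We now go beyond the projective sets. Write $X=V_{\lambda+1}$, and add a constant for $X$ to the language of set theory. Fix a sentence $\Theta$ consisting of $V=L(X)$ and a large finite fragment of ZF. We choose the fragment so that every transitive set $N\ni X$ satisfying $\Theta$ equals $L_\gamma(X)$, where $\gamma=N\cap\mathrm{Ord}$, and has a definable surjection $\gamma\times X\to N$.

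Call $M$ *minimal* if, for some sentence $\psi$, it is the transitive model of $\Theta\wedge\psi$ of least height that contains $X$.

Every element of a minimal $M$ is definable in $M$ from elements of $X$. To see this, note that the elements so definable form an elementary submodel, by minimizing the ordinal argument of the surjection. The transitive collapse of this submodel fixes $X$ pointwise, and equals $M$ by minimality.

Let $T_M\subseteq V_{\lambda+1}$ be the set of codes of tuples $(\varphi,\vec x)$ with $\vec x\in X^{<\omega}$ and $M\models\varphi(\vec x)$.

**Lemma 5.** *Let $M$ be minimal and $T=T_M$. Let $\vec k$ be convergent, with $k_i\in\mathcal R^T_{n_i}$ and $n_i\to\infty$. Then for all formulas $\varphi$ and all $\vec a\in X^{<\omega}$,*
$$M\models\varphi(\vec a)\iff M\models\varphi(K(\vec a)).$$

*Proof.* Call sequences as in the hypothesis *good*. We first prove an extension step.

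$(\ast)$ *Suppose $\vec k$ is good, $\vec b\in X^{<\omega}$, and $M\models\exists w\in X\,\chi(K(\vec b),w)$. Then there are a good $\vec l$ and $w'\in X$ with $L(\vec b)=K(\vec b)$ and $M\models\chi(L(\vec b),L(w'))$.*

Choose $h$ such that $n_i\ge1$ for $i\ge h$, and put $e=k_0\circ\cdots\circ k_{h-1}$. Since $e$ preserves $T$ and $K=e\circ K_h$, there is $w\in X$ with $M\models\chi(K_h(\vec b),w)$. Apply Lemma 2 to the tail $\langle k_i:i\ge h\rangle$, and put $l_i=k_i$ for $i<h$. This gives a good $\vec l$ and a point $w'$ with $L_h(\vec b)=K_h(\vec b)$ and $L_h(w')=w$. Applying $e$ proves $(\ast)$.

Now pass to a forcing extension in which $X$ is countable. The symbols $X$ and $M$, and the word "good", keep their ground-model meanings. Using $(\ast)$ and bookkeeping, construct good sequences $\vec k^r$ and increasing finite sets $b_r\subseteq X$, for $r<\omega$, such that:

- $\vec k^0=\vec k$, the set $b_0$ contains the entries of $\vec a$, and $\bigcup_rb_r=X$;
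- $K^{r+1}$ agrees with $K^r$ on $b_r$;
- each pair $(\chi,\vec x)$ is treated at some stage $r$ with $\vec x$ in $b_r$. At that stage, if $M\models\exists w\in X\,\chi(K^r(\vec x),w)$, then $K^{r+1}(w')$ is a witness for some $w'\in b_{r+1}$.

Let $\pi(x)$ be the eventual value of $K^r(x)$. Then $\pi$ is an $\in$-isomorphism of $X$ onto $\pi[X]$, and $\pi(\vec a)=K(\vec a)$. Every nonempty subset of $X$ definable in $M$ from elements of $\pi[X]$ meets $\pi[X]$.

Let $H$ be the set of elements of $M$ definable from elements of $\pi[X]$. The last observation gives $H\cap X=\pi[X]$.

It also gives $H\prec M$. Suppose a formula with parameters in $H$ has a witness in $M$. That witness is defined by some formula from some $w\in X$. The set of $w\in X$ from which this formula defines a witness is nonempty and definable from elements of $\pi[X]$. It therefore meets $\pi[X]$, so there is a witness in $H$.

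Since $X$ is transitive, the transitive collapse of $H$ restricts to $\pi^{-1}$ on $\pi[X]$, and sends $X$ to $X$. Its image is a transitive model containing $X$, with the same theory as $M$ and no greater height. The image is thus a level of $L(X)$, and equals $M$ by minimality. The inverse of the collapse is an elementary map $M\to M$ sending $\vec a$ to $K(\vec a)$. Satisfaction in $M$ is absolute, so the conclusion holds in the ground model. ∎

### Two settings

We shall use families $\mathcal F_i\subseteq\mathcal E$ with $j_i\in\mathcal F_i$ and the following property.

**(R)** For all $b\in V_{\lambda+1}$ and $\beta<\kappa_i$, there is a root $l\in\mathcal F_i$ of $j_i$ with $b\in\operatorname{ran}l$ and $\operatorname{crit}l>\beta$.

A *branch embedding* is the composition of a convergent sequence in $\prod_i\mathcal F_i$. A relation $P$ on $V_{\lambda+1}$ is *invariant* if $P(\vec x)\Leftrightarrow P(K(\vec x))$ for all $\vec x$ and all branch embeddings $K$. Lemmas 3–5 give two instances.

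**Setting A.** $M$ is minimal, $j$ is elementary for $(V_{\lambda+1},\in,T_M)$, and $\mathcal F_i=\mathcal R^{T_M}_i$. Every relation on $V_{\lambda+1}$ definable in $M$ without parameters is invariant.

**Setting B.** $j$ is $\Sigma^1_{2n+1}$-elementary and $\mathcal F_i=\mathcal R_n$. Every parameter-free $\Pi^1_{2n}$ relation is invariant. Moreover, $J$ and all the $j_i$ are $\Sigma^1_{2n+2}$-elementary.

## 4. The Baire property

**Proposition 6.** *In either setting, let $P$ be invariant, $a\in V_{\lambda+1}$, and $\vec U$ a measure sequence. Then $\{(y,w)\in C\times V_{\lambda+1}:P(a,y,w)\}$ is $\vec U$-regular.*

*Proof.* For finite $I\subseteq\omega$, the rectangles $\prod_{m\in I}B_m$ with $B_m\in U_m$ generate an ultrafilter on $\prod_{m\in I}\lambda_m$. This follows by induction on $|I|$, because $U_m$ is closed under intersections indexed by $\prod_{h<m}\lambda_h$.

Fix a stem $s$ of length $r$. Until Step 5, assume that $\lambda_r\ge\kappa_0$.

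**Step 1: the target point.** Put
$$I_i=\{m\ge r:\kappa_i\le\lambda_m<\kappa_{i+1}\},\qquad D_i=\prod_{m\in I_i}\lambda_m .$$
The finite sets $I_i$, some possibly empty, partition $[r,\omega)$. Let $W_i$ be the ultrafilter on $D_i$ generated by the rectangles. It is $\kappa_i$-complete and has size less than $\kappa_{i+1}$. Since $j_i(W_i)$ is $\kappa_{i+1}$-complete, we may choose
$$d_i\in\bigcap\{j_i(B):B\in W_i\}.$$

Put $d_i^i=d_i$, and $d_i^h=j_h(d_i^{h+1})$ for $h<i$. The target point is
$$y^*=J(s)\cup\bigcup_i d_i^0 .$$
Choose $w^*$ with $P(J(a),y^*,w^*)$ if there is one, and put $w^*=\emptyset$ otherwise.

Let $b_i$ code the countable family consisting of $J_{i+1}(a)$, $J_{i+1}(s)$ and all $d_m^{i+1}$ with $m>i$. Put $\beta_0=0$. For $i>0$, choose $\beta_i\in[\kappa_{i-1},\kappa_i)$ with $D_h\in V_{\beta_i}$ for all $h<i$.

**Step 2: almost every point of $D_i$ can be sent to $d_i$.** For $w\in V_{\lambda+1}$, let $G_i(w)$ be the set of $t\in D_i$ for which some root $l\in\mathcal F_i$ of $j_i$ satisfies
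$$\operatorname{crit}l>\beta_i,\qquad b_i,w\in\operatorname{ran}l,\qquad l(t)=d_i .$$
We claim that $G_i(w)\in W_i$.

Otherwise $B=D_i\setminus G_i(w)$ is in $W_i$. By (R), take a root $l\in\mathcal F_i$ of $j_i$ with critical point above $\beta_i$ and with $b_i,w,B,d_i\in\operatorname{ran}l$. By (1), $d_i\in j_i(B)=l(B)$. So $t=l^{-1}(d_i)$ lies in $B$. But $l$ witnesses that $t\in G_i(w)$, a contradiction.

**Step 3: the tree.** We define sets $E_i\in W_i$, and attach a point $w_\sigma$ to each $\sigma\in\prod_{h<i}E_h$. Start with $w_\emptyset=w^*$. Given the points on level $i$, put
$$E_i=\bigcap\Big\{G_i(w_\sigma):\sigma\in\prod_{h<i}E_h\Big\}.$$
There are fewer than $\kappa_i$ such $\sigma$, so $E_i\in W_i$. For each such $\sigma$ and each $t\in E_i$, choose $l_{\sigma^\frown t}$ witnessing $t\in G_i(w_\sigma)$, and put $w_{\sigma^\frown t}=l_{\sigma^\frown t}^{-1}(w_\sigma)$.

**Step 4: the branches.** Let $\tau=\langle t_i:i<\omega\rangle\in\prod_iE_i$ and $y=s\cup\bigcup_it_i$. The sequence $k_i=l_{\tau\restriction(i+1)}$ is convergent. Let $K$ be its composition. By Lemma 1(b),
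$$K(a)=J(a)\quad\text{and}\quad K(s)=J(s).$$

The choice of the $\beta_h$ gives $K_{i+1}(t_i)=t_i$, so $K_i(t_i)=d_i$. For $h<i$ we have $d_i^{h+1}\in\operatorname{ran}k_h$, so (1) gives $k_h(d_i^{h+1})=d_i^h$. Hence $K(t_i)=d_i^0$ for every $i$. Since $K$ acts pointwise on the countable set $y$,
$$K(y)=y^*.$$

By Lemma 1(a), the points $w_{\tau\restriction i}$ converge to a point $f(y)$ with
$$K(f(y))=w^*.$$
By (F3), $f(y)$ agrees with $w_{\tau\restriction i}$ on $V_{\beta_i}$. So $f$ is continuous.

If $P(J(a),y^*,w^*)$ holds, invariance gives $P(a,y,f(y))$ for every such $y$. If it fails, then $P(a,y,w)$ fails for every such $y$ and every $w$, because it would imply $P(J(a),y^*,K(w))$, contrary to the choice of $w^*$. Each $E_i$ contains a rectangle in $W_i$, so the points $y$ considered include a box with stem $s$.

**Step 5: short stems.** If $\lambda_r<\kappa_0$, choose $r'>r$ with $\lambda_{r'}\ge\kappa_0$. Apply Steps 1–4 to every extension of $s$ of length $r'$. There are fewer than $\lambda_{r'}$ extensions, so their boxes can be given common sides $B_m$ for $m\ge r'$. Choose a rectangle of measure one on the coordinates in $[r,r')$ on which the same alternative always occurs. If it is the second alternative, the union of the corresponding functions is continuous. ∎

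**Proof of Theorem A.** Measure sequences, boxes, and continuous functions from boxes to $V_{\lambda+1}$ are coded by elements of $X=V_{\lambda+1}$. For a continuous function, one records which finite initial segments of the argument determine which traces of the value. So the statement "$R$ fails to be $\vec U$-regular for some $\vec U$" quantifies only over $X$. It is absolute between $V$ and transitive models of $\Theta$ containing $X$ and $R$.

Suppose the theorem fails, and let $\psi$ say that there is such an $R$. Then $L(X)\models\Theta\wedge\psi$. By reflection there is a minimal model $M$ of this sentence.

Both $M$ and $T_M$ are definable in $L(X)$ from $X$, so the I0 embedding fixes them. Its restriction to $V_{\lambda+1}$ is therefore elementary for $(V_{\lambda+1},\in,T_M)$, and we are in Setting A.

Take a counterexample $R\in M$. It is definable in $M$ from some $a\in X$, say
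$$R(y,w)\iff M\models\varphi(a,y,w).$$
The relation defined by $\varphi$ is invariant. So $R$ is $\vec U$-regular by Proposition 6, a contradiction.

For a set $A\subseteq C$ in $L(V_{\lambda+1})$, apply the result to $A\times\{\emptyset\}$. ∎

**Proof of Theorem B(1).** Write $R(y,w)\Leftrightarrow\exists v\,P(a,y,\langle w,v\rangle)$, where $P$ is $\Pi^1_{2n}$ and holds only when its last argument codes a pair. Apply Proposition 6 in Setting B. In the second alternative, compose the continuous function with the first projection. ∎

## 5. Perfect sets

Throughout this section we are in Setting B, with $n\ge1$.

### Proof of Theorem B(2)

Let $A=\{x:\exists w\,P(a,x,w)\}$, where $P$ is $\Pi^1_{2n}$, and suppose $|A|>\lambda$.

For $i\ge1$, call $x\in V_{\lambda+1}$ *$i$-mobile* if there are $\rho<\lambda$ and a set $S\subseteq\mathcal F_i$ of $\kappa_{i-1}$ roots of $j_i$ such that:

- each $l\in S$ has $\operatorname{crit}l>\kappa_{i-1}$ and $J_{i+1}(a)\in\operatorname{ran}l$;
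- the sets $l(x)\cap V_\rho$, for $l\in S$, are pairwise distinct.

**Claim 1.** *Fewer than $\kappa_i$ points fail to be $i$-mobile.*

*Proof.* Otherwise let $z$ code an injective family $\langle x_v:v\in V_{\kappa_i}\rangle$ of such points. Put $\theta=\kappa_{i-1}^+$. A root of $j_i$ sends its critical point to $\kappa_i$, by (F2), so that critical point is below $\kappa_i$.

By (R) and the regularity of $\kappa_i$, choose roots $l_\xi\in\mathcal F_i$ of $j_i$, for $\xi<\theta$, with $z,J_{i+1}(a)\in\operatorname{ran}l_\xi$ and with strictly increasing critical points $\delta_\xi>\theta$. Let $v=\langle\delta_\xi:\xi<\theta\rangle\in V_{\kappa_i}$.

The sequence $l_\xi(v)$ is injective and takes the value $\kappa_i$ at position $\xi$. Hence the sequences $l_\xi(v)$ are pairwise distinct. They lie in $V_{\kappa_{i+1}}$, since $l_\xi(\kappa_i)=\kappa_{i+1}$ by (1).

Also by (1), $l_\xi(z)=j_i(z)$, which codes an injective family indexed by $V_{\kappa_{i+1}}$. Its member at index $l_\xi(v)$ is $l_\xi(x_v)$. So the points $l_\xi(x_v)$ are pairwise distinct. By (F4), $x_v$ is $i$-mobile, a contradiction. ∎

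Each $J_{i+1}$ is injective. So Claim 1 lets us choose $x\in A$ such that $J_{i+1}(x)$ is $i$-mobile for every $i\ge1$. Fix witnesses $S_i,\rho_i$, and fix $w$ with $P(a,x,w)$. Choose $1\le i_0<i_1<\cdots$ such that $\gamma_{r+1}>\rho_{i_r}$, where $\gamma_r=\kappa_{i_r-1}$.

For $c\in\prod_rS_{i_r}$, put $k^c_{i_r}=c(r)$, and put $k^c_i=j_i$ at all other indices. The composition $K^c$ is a branch embedding, and $K^c(a)=J(a)$ by Lemma 1(b). Therefore
$$P(J(a),K^c(x),K^c(w)).\tag{2}$$

All $k^c_i$ with $i\ge i_r$ have critical point above $\gamma_r$. By (F3), the traces of $K^c(x)$ and $K^c(w)$ on $V_{\gamma_r}$ depend only on $c\restriction r$. So both points depend continuously on $c$.

We check that $c\mapsto K^c(x)$ is injective. Suppose $c$ and $c'$ first differ at $r$, and put $i=i_r$. Both $K^c_{i_{r+1}}(x)$ and $J_{i_{r+1}}(x)$ agree with $x$ on $V_{\gamma_{r+1}}$. By (F3), $K^c_i(x)$ then agrees with $c(r)(J_{i+1}(x))$ on $V_{\gamma_{r+1}}$. The same holds for $c'$. Since $\gamma_{r+1}>\rho_i$, we get $K^c_i(x)\ne K^{c'}_i(x)$. The embeddings at indices below $i$ are the same for $c$ and $c'$, so $K^c(x)\ne K^{c'}(x)$.

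Let $\Phi(b)$ be the following statement.

> There are continuous $g,h:{}^\omega\lambda\to V_{\lambda+1}$ such that $g$ takes more than $\lambda$ values and $P(b,g(c),h(c))$ holds for all $c$.

The space $\prod_rS_{i_r}$ is a continuous image of ${}^\omega\lambda$ and has size $\lambda^{\aleph_0}>\lambda$. So (2) proves $\Phi(J(a))$.

The statement $\Phi$ is $\Sigma^1_{2n+1}$. Indeed, continuous functions are coded in $V_{\lambda+1}$, and being such a code is $\Pi^1_1$. The clause about $P$ is $\Pi^1_{2n}$. The size clause says that every $\lambda$-sequence omits a value of $g$, which is $\Pi^1_2$.

Since $J$ is $\Sigma^1_{2n+2}$-elementary, $\Phi(a)$ holds. Thus $A$ contains a continuous image of ${}^\omega\lambda$ of size greater than $\lambda$. By [4], it contains a copy of ${}^\omega\lambda$. ∎

### Proof of Theorem B(3)

Here we take preimages along the tree, so only downward absoluteness is needed. Put
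$$Z_i=\bigcap_{m\ge i}\operatorname{ran}j_m,\qquad Z=\bigcup_iZ_i .$$

**Claim 2.** $|Z|\le\lambda$.

*Proof.* Let $e=j_i$ and $x\in Z_i$, and write $x=e(x')$. For $m\ge i$ we have $e(x')\in\operatorname{ran}e(j_m)$, so $x'\in\operatorname{ran}j_m$ by (F1). Thus $x'\in Z_i$.

Consequently $e^{-r}(x)$ exists for every $r$, where powers denote composition. We have
$$x\cap V_{\kappa_{i+r}}=e^r\big(e^{-r}(x)\cap V_{\kappa_i}\big).$$
So $x$ is determined by an $\omega$-sequence of subsets of $V_{\kappa_i}$. Hence $|Z_i|\le2^{\kappa_i}<\lambda$. ∎

**Claim 3.** *Suppose $x\notin Z$, $x\notin\operatorname{ran}j_i$, $w\in V_{\lambda+1}$ and $\beta<\kappa_i$. Let $Y$ be the set of $x'\notin Z$ for which some root $l\in\mathcal R_n$ of $j_i$ satisfies*
$$\operatorname{crit}l>\beta,\qquad l(x')=x,\qquad w\in\operatorname{ran}l .$$
*Then $|Y|\ge\kappa_i$.*

*Proof.* Let $e=j_i$ and $u=\langle j_{i+m}:m<\omega\rangle$. The set $Y$ has a $\Sigma^1_{2n+1}$ definition from $x,w,u,\beta$. In this definition, $j_i$ is the first term of $u$, and $Z$ is the set of points lying in the ranges of all but finitely many terms of $u$. The sequence $e(u)$ is $u$ with its first term removed, so it defines the same set $Z$.

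Suppose $Y=\{z_\xi:\xi<\theta\}$ with $\theta<\kappa_i$. Apply $e$ to the $\Pi^1_{2n+1}$ statement that this list exhausts $Y$. It follows that every member of the set defined in the same way from $e(x),e(w),e(u),\beta$ has the form $e(z_\xi)$. But $x$ belongs to that set, as witnessed by $l=e$. So $x\in\operatorname{ran}e$, a contradiction. ∎

Now let $A=\{x:\exists w\,P(p,x,w)\}$, where $P$ is $\Pi^1_{2n+1}$ and $p\in V_\lambda$, and suppose $|A|>\lambda$. By Claim 2, choose $x_\emptyset\notin Z$ and $w_\emptyset$ with $P(p,x_\emptyset,w_\emptyset)$. Choose $\beta_\emptyset<\lambda$ with $p\in V_{\beta_\emptyset}$.

Suppose $x_s\notin Z$, $w_s$ and $\beta_s<\lambda$ are defined for some $s\in\prod_{m<r}\kappa_m$. Choose $i>r$ with $\kappa_i>\beta_s$ and $x_s\notin\operatorname{ran}j_i$. Claim 3 and (F4) give an ordinal $\beta'$ with $\max(\beta_s,\kappa_r)<\beta'<\lambda$ and, for each $\xi<\kappa_r$, an embedding $l_{s^\frown\xi}\in\mathcal R_n$ and points $x_{s^\frown\xi}\notin Z$ and $w_{s^\frown\xi}$ such that:

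- $\operatorname{crit}l_{s^\frown\xi}>\beta_s$;
- $l_{s^\frown\xi}$ sends $x_{s^\frown\xi}$ to $x_s$ and $w_{s^\frown\xi}$ to $w_s$;
- the traces $x_{s^\frown\xi}\cap V_{\beta'}$ are pairwise distinct.

Put $\beta_{s^\frown\xi}=\beta'$.

For $c\in\prod_r\kappa_r$, the sequence $\langle l_{c\restriction(r+1)}:r<\omega\rangle$ is convergent. Its composition $K$ fixes $p$, and is $\Sigma^1_{2n}$-elementary by Lemma 3. By Lemma 1(a), the limits $x_c=\lim_r x_{c\restriction r}$ and $w_c=\lim_r w_{c\restriction r}$ satisfy $K(x_c)=x_\emptyset$ and $K(w_c)=w_\emptyset$. Since $K$ preserves $\Pi^1_{2n+1}$ formulas downward, $P(p,x_c,w_c)$ holds. So $x_c\in A$.

Finally, $x_c$ agrees with $x_{c\restriction r}$ on $V_{\beta_{c\restriction r}}$. Hence $c\mapsto x_c$ is a continuous injection of $\prod_r\kappa_r$ into $A$. Its range is a continuous image of ${}^\omega\lambda$ of size greater than $\lambda$, and [4] completes the proof. ∎
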